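# Cocycles made to order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which commutors of an ergodic probability preserving transformation lift to an ergodic group extension with a prescribed action on the fibre. For extensions by $\mathbb R^{d_1}\times\mathbb Z^{d_2}$ we give a necessary and sufficient condition, valid for every countable prescription. For an arbitrary locally compact fibre we determine which countable sets of endomorphisms can be realised over some base. We also realise prescriptions along free actions of amenable locally compact groups.

## §0 Introduction

Throughout, $T$ is an invertible, ergodic, measure preserving transformation of a standard non-atomic probability space $(X,\mathcal B,m)$. The group $G$ is locally compact and second countable, not necessarily Abelian, with left Haar measure $m_G$. A measurable $\varphi:X\to G$ defines the *skew product*
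$$T_\varphi(x,y)=(Tx,\varphi(x)y),$$
which preserves $\mu=m\times m_G$. We write $T_\varphi^n(x,y)=(T^nx,\varphi_n(x)y)$, and call $\varphi$ *ergodic* when $T_\varphi$ is.

### The centraliser

A *commutor* of $T$ is a non-singular map commuting with $T$. It need not be invertible, and by ergodicity it preserves $m$. Let $\operatorname{End}(G)$ be the semigroup of continuous surjective endomorphisms of $G$. If $S$ is a commutor, $w\in\operatorname{End}(G)$ and $h:X\to G$ is measurable, then
$$Q(x,y)=(Sx,h(x)w(y))$$
commutes with $T_\varphi$ exactly when
$$\varphi\circ S=(h\circ T)\,(w\circ\varphi)\,h^{-1}.\tag{$*$}$$
Let $\mathcal E_\varphi$ be the set of $w$ for which $(*)$ holds with some $S$ and $h$. Its non-injective members make $T_\varphi$ non-coalescent, and those which do not preserve $m_G$ make it squashable.

### The realisation problem

A *prescription* is a set $\pi$ of pairs $(S,w)$ as above, for instance the graph of a semigroup homomorphism. We always include the pair $(T,\mathrm{Id})$, for which $(*)$ holds with $h=\varphi$. Say that $\varphi$ *realises* $\pi$ if $\varphi$ is ergodic and $(*)$ has a solution $h$ for each $(S,w)\in\pi$.

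Aaronson, Lemańczyk and Volný [A-L-V] ask which homomorphisms are realisable. Their theorem 1 realises commuting endomorphisms of an Abelian $G$ along commutors which generate, with $T$, a free $\mathbb Z^{d+1}$ action. Their theorem 2 realises the dilations of $\mathbb R$ along a free $\mathbb Z\times\mathbb R$ action. They remark that the first proof extends to discrete amenable groups with tiling Følner sets, and they ask whether $SL(2,\mathbb Z)\subset\mathcal E_\varphi$ is possible for $G=\mathbb T^2$.

### The main results

Fix a right invariant metric $\rho\le1$ generating the topology of $G$. It is complete. For $f,f':X\to G$ put $D(f,f')=\int\rho(f,f')\,dm$. For a signed measure $\lambda$, let $\|\lambda\|$ be its total variation, and let
$$\|\lambda\|_*=\sup\Big\{\Big|\int\xi\,d\lambda\Big|:\ |\xi|\le1,\ \xi\text{ is 1-Lipschitz}\Big\}.$$
The second norm metrises weak convergence of probabilities. The images of a measure $\nu$ under left translation by $g$ and under $w$ are written $g\nu$ and $w\nu$.

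Say that $\pi$ has the *Rokhlin property* if it is an increasing union of subsets $\pi_j$, and there are measurable $f_k:X\to G$, with laws $\nu_k$, such that as $k\to\infty$,
$$\sup_{(S,w)\in\pi_j}D(f_k\circ S,\,w\circ f_k)\to0\quad\text{for every }j,\tag{R1}$$
$$\|g\nu_k-\nu_k\|_*\to0\quad\text{for every }g\in G.\tag{R2}$$
When $\pi$ is countable we take the $\pi_j$ finite.

**Theorem 1.** *Every prescription with the Rokhlin property is realisable. The lifts $Q_{S,w}$ can be chosen so that $Q_{T,\mathrm{Id}}=T_\varphi$, and $Q_{SS',ww'}=Q_{S,w}Q_{S',w'}$ whenever the three pairs lie in $\pi$.*

Call a countable $\pi$ *strongly ergodic* if $m(A_k)(1-m(A_k))\to0$ whenever $m(A_k\triangle S^{-1}A_k)\to0$ for all $(S,w)\in\pi$.

Let $G=\mathbb R^{d_1}\times\mathbb Z^{d_2}\subset\mathbb R^d$, where $d=d_1+d_2\ge1$. Then $\operatorname{End}(G)$ is the closed subgroup of $GL(d,\mathbb R)$ preserving $G$. For these groups the realisation problem has a complete solution.

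**Theorem 2.** *Let $G=\mathbb R^{d_1}\times\mathbb Z^{d_2}$ and let $\pi$ be any countable prescription. The following are equivalent.*

1. *$\pi$ is realisable.*
2. *$\pi$ has the Rokhlin property.*
3. *$\pi$ is not strongly ergodic, and there are measurable $F_k:X\to GL(d,\mathbb R)$ such that*
$$(F_k\circ S)\,F_k^{-1}\to w\ \text{ in measure, for every }(S,w)\in\pi.$$

*When they hold, the closed subgroup $L$ of $GL(d,\mathbb R)$ generated by the $w$'s is amenable.*

If the base may be chosen, the problem has a complete solution for every $G$.

**Theorem 3.** *For a countable set $\Gamma\subset\operatorname{End}(G)$ the following are equivalent.*

1. *For some $T$ there is an ergodic $\varphi$ with $\Gamma\subset\mathcal E_\varphi$.*
2. *For every $T$ of positive entropy there is an ergodic $\varphi$ with $\Gamma\subset\mathcal E_\varphi$.*
3. *There is a mean on $L^\infty(G)$ invariant under left translations and under $\Gamma$.*

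**Corollary.** *Over every $T$ of positive entropy there is an ergodic $\varphi:X\to\mathbb T^d$ with $\mathcal E_\varphi=\operatorname{End}(\mathbb T^d)$. For $G=\mathbb R^{d_1}\times\mathbb Z^{d_2}$, a countable $\Gamma$ is contained in $\mathcal E_\varphi$ for some $T$ and ergodic $\varphi$ if and only if the closed group it generates is amenable.*

Thus $SL(2,\mathbb Z)$ is realised on $\mathbb T^2$ over the 4-shift, the base suggested in [A-L-V]. It is never realised on $\mathbb R^2$ or $\mathbb Z^2$.

**Theorem 4.** *Let $G$ be amenable. Let $H$ be a non-compact, amenable, locally compact, second countable group acting freely on $X$, preserving $m$, with $T$ a central element. Let $\Sigma\ni T$ be a sub-semigroup containing a right translate of each compact subset of $H$ (for example $\Sigma=H$). Let $S\mapsto w_S$ be a homomorphism $\Sigma\to\operatorname{End}(G)$ with $w_T=\mathrm{Id}$ and $(S,g)\mapsto w_S(g)$ continuous.*

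*Then there are an ergodic $\varphi$ and commutors $Q_S(x,y)=(Sx,h_S(x)w_S(y))$ of $T_\varphi$ such that $Q_{SS'}=Q_SQ_{S'}$ and $S\mapsto h_S$ is continuous in measure.*

*If instead $H=\mathbb Z\times\Gamma$ with $\Gamma$ countable and non-amenable, the conclusion fails for the Bernoulli action of $H$, with $\Sigma=H$, $G=\mathbb R$ or $\mathbb Z$, and every choice of the $w_S$.*

**Remarks.**

1) Theorem 1 of [A-L-V] is the case $H=\mathbb Z^{d+1}$, $\Sigma=\mathbb Z\times\mathbb Z_+^d$ of theorem 4 (with direct sums if $d=\infty$). Their theorem 2 is the case $H=\Sigma=\mathbb Z\times\mathbb R$.

2) Over a fixed base, we do not characterise realisability for every $G$. In §6 we give a partial converse of theorem 1 for all Abelian $G$, and show that the full converse fails for $G=\mathbb T$.

### Earlier work

For $\Gamma=\{\mathrm{Id}\}$, theorem 3 reduces to the fact that the groups admitting ergodic cocycles are the amenable ones ([Zim], [He], [G-S]). Means as in its condition 3 occur, for discrete groups, in [T-D].

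Lifting problems and generic cocycles are studied in [D-G], [D1] and [D2]. Ergodic compact extensions with a prescribed subgroup of the centraliser are constructed in [D-L]. Theorem 4 is the result closest to these papers, and we claim no priority for its case of countable $H$. The main new points are the equivalences in theorems 2 and 3, which put no amenability assumption on the commutors.

The category argument of §2 follows a classical pattern (cf. [G-W]). Lemma 1.2(2) is an argument of [J-S], lemma 4.3 is a case of a theorem of Moore [Mo], and lemma 4.4 is a form of correlated sampling (cf. [Kl-Ta]).

## §1 Asymptotically invariant functions

Since $\|g\nu-g'\nu\|_*\le\rho(g,g')$, it is enough to check (R2) on a countable dense set. So, to prove the Rokhlin property, it suffices to find, for each $j$, each finite $\Lambda\subset G$ and each $\varepsilon>0$, one function for which the quantities in (R1) and (R2) are less than $\varepsilon$ on $\pi_j$ and $\Lambda$.

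**Lemma 1.1.** *Let $a$ and $\theta_k$ be measurable maps of $X$ into separable metric spaces. Suppose that the laws of $\theta_k$ converge weakly to $\eta$, and $\operatorname{dist}(\theta_k\circ T,\theta_k)\to0$ in measure. Then the laws of $(a,\theta_k)$ converge weakly to $\operatorname{law}(a)\times\eta$.*

*Proof.* Let $\xi$ be bounded and Lipschitz. The relation
$$\int b\,\xi(\theta_k)\,dm\to\int b\,dm\int\xi\,d\eta$$
holds for constant $b$, and for $b=c\circ T-c$ with $c$ bounded. By ergodicity these span a dense subspace of $L^1(m)$, so it holds for every $b\in L^1(m)$. Take $b$ to be a bounded Lipschitz function of $a$. ∎

**Lemma 1.2.** *Let $\pi$ be countable, and let $S$ range over its commutors.*

1. *Suppose $\pi$ is strongly ergodic, and $u_k:X\to\mathbb R$ have medians $c_k$. If $u_k\circ S-u_k\to0$ in measure for each $S$, then $u_k-c_k\to0$ in measure. If $(u_k\circ S-u_k)_k$ is tight for each $S$, then $(u_k-c_k)_k$ is tight.*
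2. *Suppose $\pi$ is not strongly ergodic, and $\eta$ is a probability on a separable metric space. Then there are $\theta_k:X\to\operatorname{supp}\eta$ whose laws converge weakly to $\eta$, with $m[\theta_k\circ S\ne\theta_k]\to0$ for each $S$.*

*Proof.* (1) Suppose $m[u_k>c_k+\varepsilon]>\varepsilon$ along a subsequence. For $0<t<\varepsilon$ the sets $A_k(t)=[u_k>c_k+t]$ have measure in $[\varepsilon,\frac12]$, and
$$\int_0^\varepsilon m\big(A_k(t)\triangle S^{-1}A_k(t)\big)\,dt\le\int\min(\varepsilon,|u_k\circ S-u_k|)\,dm\to0 .$$
Summing over $S$ with positive summable weights, we find $t_k$ such that the sets $A_k(t_k)$ contradict strong ergodicity. The lower tail is treated in the same way. For the second assertion, apply the first to $u_k/r_k$, where $r_k\to\infty$ is arbitrary.

(2) Take asymptotically invariant sets $A_k$ with $m(A_k)\to p\in(0,1)$. By lemma 1.1, for suitable $k_1\ll\dots\ll k_s$, the partition generated by $A_{k_1},\dots,A_{k_s}$ has atoms of measure at most $2\max(p,1-p)^s$. For fixed $s$, it is as nearly invariant as we wish when $k_1$ is large. Group its atoms so as to approximate a finitely supported approximation of $\eta$, and diagonalise. ∎

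## §2 Proof of theorem 1

Let $L^1_0$ be the space of $u\in L^1(\mu)$ with zero integral, and put
$$A_N^\varphi u=\frac1N\sum_{n=0}^{N-1}u\circ T_\varphi^n .$$
If $\inf_N\|A_N^\varphi u\|_1=0$ for a dense set of $u\in L^1_0$, then every bounded invariant function annihilates $L^1_0$, so $\varphi$ is ergodic. Conversely, if $\varphi$ is ergodic, the functions $u\circ T_\varphi-u$ are dense in $L_0^1$ by the Hahn–Banach theorem. Hence $\|A_N^\varphi u\|_1\to0$ for all $u\in L^1_0$, and likewise for $T_\varphi^{-1}$.

For $F:X\to G$ write $\partial F=(F\circ T)F^{-1}$. Let $f_k$ satisfy (R1) and (R2).

**Lemma 2.1.** *For every measurable $F:X\to G$ and $u\in L_0^1$,*
$$\lim_{k\to\infty}\lim_{N\to\infty}\|A_N^{\partial(Ff_k)}u\|_1=0 .$$

*Proof.* The map $(x,z)\mapsto(x,F(x)f_k(x)z)$ preserves $\mu$ and conjugates $T\times\mathrm{Id}$ to $T_{\partial(Ff_k)}$. By the mean ergodic theorem, the inner limit is $p_k(v)$, where $v(x,y)=u(x,F(x)y)$ lies in $L_0^1$ and
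$$p_k(v)=\int_G\Big|\int_Xv(x,f_k(x)z)\,dm(x)\Big|\,dm_G(z).$$
The $p_k$ are seminorms bounded by $\|\cdot\|_1$. So it suffices to prove $p_k(v)\to0$ on a set spanning a dense subspace of $L^1_0$. We use the functions
$$(b(Tx)-b(x))\,c(y)\qquad\text{and}\qquad c(gy)-c(y),$$
with $b\in L^\infty(m)$, $c\in C_c(G)$ and $g\in G$. A bounded function annihilating those of the first kind depends only on $y$. If it also annihilates those of the second kind, it is constant. So their span is dense.

Put $\omega(g)=\|c(g\,\cdot)-c\|_1$. This is bounded and tends to $0$ as $g\to e$. For $v$ of the first kind, invariance of $m$ and (R1) give
$$p_k(v)\le\|b\|_\infty\int\omega(\partial f_k)\,dm\to0 .$$
For $v$ of the second kind,
$$p_k(v)=\sup_{|\zeta|\le1}\Big|\int\xi_\zeta\,d(g\nu_k-\nu_k)\Big|,\qquad \xi_\zeta(y)=\int c(yz)\zeta(z)\,dm_G(z).$$
Here $|\xi_\zeta|\le\|c\|_1$ and $|\xi_\zeta(y')-\xi_\zeta(y)|\le\omega(y'y^{-1})$. Thus the $\xi_\zeta$ are uniformly bounded and uniformly equicontinuous for $\rho$. To any given accuracy they are uniformly approximated by functions with a common bound and a common Lipschitz constant. So (R2) gives $p_k(v)\to0$. ∎

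*Proof of theorem 1.* Consider families $h=(h_{S,w})_{(S,w)\in\pi}$ of measurable maps $X\to G$, with the complete metric
$$\sum_j2^{-j}\sup_{(S,w)\in\pi_j}D(h_{S,w},h'_{S,w}).$$
Write $\varphi=h_{T,\mathrm{Id}}$. Let $\mathcal Z$ be the closure of the set of families
$$h^F_{S,w}=(F\circ S)(w\circ F)^{-1},\qquad F:X\to G .$$
Each $h^F$ has $\varphi=\partial F$. It satisfies $(*)$, and also
$$h_{SS',ww'}=(h_{S,w}\circ S')\,(w\circ h_{S',w'})$$
whenever the three pairs lie in $\pi$. These identities survive convergence in measure, so they hold throughout $\mathcal Z$. It remains to find a member of $\mathcal Z$ with $\varphi$ ergodic.

First, $h^{Ff_k}\to h^F$ for every $F$. Indeed, with $e_k=(f_k\circ S)(w\circ f_k)^{-1}$, right invariance gives
$$\rho(h^{Ff_k}_{S,w},h^F_{S,w})=\rho\big((F\circ S)e_k,\,F\circ S\big).$$
The law of $F\circ S$ does not depend on $S$, and $e_k\to e$ in measure uniformly on $\pi_j$. So the integral of the right side tends to $0$ uniformly on $\pi_j$.

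For $u\in L^1_0$ and $\varepsilon>0$ let
$$O(u,\varepsilon)=\{h\in\mathcal Z:\ \|A_N^\varphi u\|_1<\varepsilon\text{ for some }N\}.$$
This set is open, because $\varphi\mapsto u\circ T_\varphi^n$ is continuous from convergence in measure to $L^1$. It is dense, because by lemma 2.1 it contains $h^{Ff_k}$ for all large $k$. Intersect these sets over a countable dense set of $u$ and over rational $\varepsilon$. By Baire's theorem, $\varphi$ is ergodic on a residual subset of $\mathcal Z$. ∎

## §3 Invariant means and proof of theorem 3

Each $w\in\operatorname{End}(G)$ is open, and a set $A\subset G$ is null if and only if $w^{-1}A$ is null. In particular, $w\circ\varphi$ is ergodic whenever $\varphi$ is.

**Lemma 3.1.** *Let $\varphi$ be ergodic. Let $p\ll m$ and $\kappa,\kappa'\ll m_G$ be probabilities, and let $a,b:X\to G$ be measurable. Let $\lambda_N$ be the law of*
$$y'\,b(T^nx)\,\varphi_n(x)\,a(x)\,y,$$
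*where $x\sim p$, $y\sim\kappa$, $y'\sim\kappa'$ and $n$ are independent, and $n$ is uniform on $\{0,\dots,N-1\}$. If $\lambda_N'$ comes from another choice of $(p,a,\kappa,b,\kappa')$, then $\|\lambda_N-\lambda_N'\|\to0$.*

*Proof.* The law of $(x,a(x)y)$ is absolutely continuous with respect to $\mu$. By the $L^1$ convergence noted in §2, changing $(p,a,\kappa)$ changes the law of
$$T_\varphi^n(x,a(x)y)=(T^nx,\varphi_n(x)a(x)y)$$
by $o(1)$ in total variation. The same is then true after applying the random map $(x',z)\mapsto y'b(x')z$.

So we may take $p=m$. Then $x'=T^nx$ has law $m$ and is independent of $n$. The inverse of our variable is
$$y^{-1}\,a(T^{-n}x')^{-1}\,\varphi_{-n}(x')\,b(x')^{-1}\,y'^{-1}.$$
The first argument, applied to $T_\varphi^{-1}$, now allows us to change $(b,\kappa')$. ∎

Fix a compactly supported probability $\kappa\ll m_G$. Let $\bar\nu_N$ be the law in lemma 3.1 for $p=m$, $a=b=e$ and $\kappa'=\kappa$.

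**Proposition 3.2.** *If $\varphi$ is ergodic, then $\|g\bar\nu_N-\bar\nu_N\|\to0$ for all $g\in G$, and $\|w\bar\nu_N-\bar\nu_N\|\to0$ for all $w\in\mathcal E_\varphi$.*

*Proof.* For the first assertion, replace $\kappa'$ by $g\kappa$ in lemma 3.1. For the second, iterate $(*)$ to get
$$\varphi_n(Sx)=h(T^nx)\,w(\varphi_n(x))\,h(x)^{-1}.\tag{3.1}$$
Since $S$ preserves $m$, $\bar\nu_N$ is the law of $y'h(T^nx)\,w(\varphi_n(x))\,h(x)^{-1}y$. Also $w\bar\nu_N$ is the law of $w(y')\,w(\varphi_n(x))\,w(y)$. Apply lemma 3.1 to the ergodic cocycle $w\circ\varphi$. ∎

**Lemma 3.3.** *Assume condition 3 of theorem 3. Let $\Gamma_0\subset\Gamma$ and $\Lambda\subset G$ be finite, and let $\varepsilon>0$. Then there are $g_1,\dots,g_N\in G$ and permutations $\sigma_w$ of $\{1,\dots,N\}$ such that*
$$\frac1N\sum_i\rho(g_{\sigma_w(i)},w(g_i))<2\varepsilon\quad(w\in\Gamma_0),$$
*and $\nu'=\frac1N\sum_i\delta_{g_i}$ satisfies $\|g\nu'-\nu'\|_*<\varepsilon$ for $g\in\Lambda$.*

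*Proof.* The mean is a weak$^*$ limit of probability densities. Day's convexity argument (weak and norm closures of convex sets agree) therefore gives a probability $\nu$ with $\|g\nu-\nu\|<\varepsilon$ on $\Lambda$ and $\|w\nu-\nu\|<\varepsilon$ on $\Gamma_0$.

Choose $g_1,g_2,\dots$ independently with law $\nu$. Almost surely $\nu'\to\nu$ weakly, which gives the last assertion for large $N$.

Partition $G$ into countably many Borel sets $C$ of diameter less than $\varepsilon$. The frequencies with which the $g_i$ and the $w(g_i)$ visit these sets converge almost surely, in $\ell^1$, to $(\nu(C))_C$ and $(w\nu(C))_C$. So for large $N$ some permutation $\sigma_w$ puts $g_{\sigma_w(i)}$ and $w(g_i)$ in the same set for all but $\varepsilon N$ indices $i$. ∎

*Proof of theorem 3.* Clearly 2 implies 1. If 1 holds, any weak$^*$ cluster point of $(\bar\nu_N)$ is a mean as in 3, by proposition 3.2.

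Assume 3. Apply lemma 3.3 with $\varepsilon=1/k$ to the first $k$ members of $\Gamma$ and of a countable dense subset of $G$. This gives $N_k$, points $g_{k,i}$ and permutations $\sigma_{k,w}$. For the remaining $w\in\Gamma$ put $\sigma_{k,w}=\mathrm{Id}$.

Let $T$ have positive entropy. By Austin's theorem [Au], an ergodic transformation is the product of a Bernoulli shift and a transformation of arbitrarily small entropy. So $T\cong R_0\times B$, where $B$ is Bernoulli and $0<h(B)\le\infty$. By Ornstein's theorem [Or], Bernoulli shifts of equal entropy are isomorphic. Hence we may assume
$$T=R_0\times\prod_{k\ge1}R_k^{\times N_k},$$
where $R_k$ is Bernoulli of entropy $2^{-k}h(B)/N_k$.

Let $S_w$ permute the coordinates $z_1,\dots,z_{N_k}$ of the $k$-th block by moving the $i$-th to position $\sigma_{k,w}(i)$, for every $k\ge1$. This is a commutor of $T$.

By Rokhlin's lemma, there is a real function $u_k$ on the space of $R_k$, with non-atomic law, such that $u_k\circ R_k=u_k$ off a set of measure $1/(kN_k)$. Let $\iota_k$ be the index $i$ minimising $u_k(z_i)$ in the $k$-th block. It is almost surely unique and uniformly distributed, and
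$$\iota_k\circ S_w=\sigma_{k,w}\circ\iota_k,\qquad m[\iota_k\circ T\ne\iota_k]\le1/k .$$
Thus $f_k=g_{k,\iota_k}$ satisfies (R1) and (R2) for $\{(S_w,w):w\in\Gamma\}\cup\{(T,\mathrm{Id})\}$. Theorem 1 gives 2. ∎

**Remark.** The same construction works for $T=R^{\times\mathbb N}$ with $R$ any weakly mixing transformation, so the base may also have zero entropy. If one only wants some base for $SL(2,\mathbb Z)$ on $\mathbb T^2$, the shift on $(\mathbb T^2)^{\mathbb Z}$ with $\varphi(x)=x_0$ already suffices.

## §4 Proof of theorem 2

In this section $G=\mathbb R^{d_1}\times\mathbb Z^{d_2}$ is written additively, $\rho(y,y')=\min(1,|y-y'|)$, and $P=GL(d,\mathbb R)$. Theorem 1 shows that 2 implies 1. We prove that 1 implies 3, and that 3 implies 2.

### Necessity

Let $\varphi$ realise $\pi$. By (3.1), $\varphi_n\circ S-w\varphi_n=h\circ T^n-h$. Hence
$$(\varphi_n\circ S-w\varphi_n)_{n\ge0}\ \text{ is tight for each }(S,w)\in\pi.\tag{4.1}$$
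Moreover, for every $R>0$,
$$\sup_V\ \bar\nu_N\{y:\operatorname{dist}(y,V)\le R\}\to0,\tag{4.2}$$
where $V$ ranges over hyperplanes through $0$. Indeed, some standard basis vector $e_i\in G$ is at distance at least $d^{-1/2}$ from $V$. For an integer $M>2R\sqrt d$, the translates of the slab in (4.2) by the multiples of $Me_i$ are disjoint. By proposition 3.2, any fixed number of them have asymptotically equal measure, uniformly in $V$.

**Lemma 4.1.** *There are $F_k$ as in condition 3.*

*Proof.* Fix $R,\varepsilon>0$. Let $x\sim m$, let $n_j$ be uniform on $\{0,\dots,N_j-1\}$, and let $y_j,y_j'\sim\kappa$ for $1\le j\le d$, all independent. Let $Y_j\in\mathbb Z^d$ be obtained by rounding down the coordinates of $y_j'+\varphi_{n_j}(x)+y_j$.

Conditionally on any value of $(Y_1,\dots,Y_{j-1})$, the law of $x$ is absolutely continuous with respect to $m$. By lemma 3.1, for suitable $N_1\ll\dots\ll N_d$, the law of $(Y_1,\dots,Y_d)$ is within $\varepsilon$ in total variation of the product of its marginals.

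By (4.2), we may also arrange that, under this product law, with probability greater than $1-\varepsilon$ each $Y_j$ is at distance greater than $R$ from the span of the others. On this event the matrix $Y$ with columns $Y_j$ satisfies $\|Y^{-1}\|\le\sqrt d/R$.

The matrix $F=(\varphi_{n_1},\dots,\varphi_{n_d})$ differs from $Y$ in norm by at most a constant $C$ depending only on $d$ and $\kappa$. So for some fixed $n_1,\dots,n_d$, its least singular value is at least $R/\sqrt d-C$ off a set of measure $2\varepsilon$.

Let $R\to\infty$ and $\varepsilon\to0$, and replace singular values of the function $F$ by the identity matrix. We obtain $F_k:X\to P$ with $F_k^{-1}\to0$ in measure. By (4.1), $F_k\circ S-wF_k$ is tight. Therefore
$$(F_k\circ S)F_k^{-1}-w=(F_k\circ S-wF_k)F_k^{-1}\to0\ \text{ in measure.}\qquad∎$$

**Lemma 4.2.** *$\pi$ is not strongly ergodic.*

*Proof.* Suppose that it is. Let $V$ be a maximal proper $L$-invariant subspace of $\mathbb R^d$, so that $L$ acts irreducibly on $W=\mathbb R^d/V$. Let $v_n$ be the image of $\varphi_n$ in $W$. We first show that this action is trivial.

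By (4.2) there are $n_k$ with $|v_{n_k}|\to\infty$ in measure. By (4.1), the functions $u_k=\log(1+|v_{n_k}|)$ have $u_k\circ S-u_k$ tight. Lemma 1.2 gives $c_k\to\infty$ with $u_k-c_k$ tight. Put $\theta_k=e^{-c_k}v_{n_k}$. Along a subsequence, the laws of $\theta_k$ converge to a probability $\eta$ on $W\setminus\{0\}$. Also
$$\theta_k\circ S-w\theta_k\to0\ \text{ in measure}\qquad((S,w)\in\pi).$$
So $\eta$ is $L$-invariant, and by irreducibility its support spans $W$.

The action of $L$ on $W$ is bounded. Otherwise, there are $l_j\in L$ whose norms on $W$ tend to infinity, with $l_j/\|l_j\|\to A\ne0$. Then $|l_j\theta|\to\infty$ for $\theta\notin\ker A$. Since $l_j\eta=\eta$, this forces $\eta(\ker A)=1$, a contradiction. Hence $W$ has an $L$-invariant inner product.

By lemma 1.1, if $k'=k'(k)$ grows fast enough, the laws of $(\theta_k,\theta_{k'})$ converge to $\eta\times\eta$. The functions $\langle\theta_k,\theta_{k'}\rangle$ are asymptotically invariant under every $S$. By lemma 1.2, $\langle\theta,\theta'\rangle$ is $\eta\times\eta$-a.e. constant. By continuity it is constant on $\operatorname{supp}\eta\times\operatorname{supp}\eta$, so $|\theta-\theta'|^2=0$ there. Thus $\eta$ is a point mass, and $W$ is a line fixed pointwise by $L$.

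We have found a non-zero linear functional $\ell$ with $\ell\circ w=\ell$ for all the $w$'s. Put $\psi=\ell\circ\varphi$. By (4.1) and lemma 1.2, $(\psi_n-c_n)_{n\ge1}$ is tight for some new constants $c_n$. The identity $\psi_{n+n'}=\psi_n+\psi_{n'}\circ T^n$ shows that $c_{n+n'}-c_n-c_{n'}$ is bounded. Hence $c_n-n\alpha$ is bounded for some $\alpha\in\mathbb R$.

A real cocycle with tight partial sums is a coboundary [M-S]. So $\psi-\alpha=b\circ T-b$ for some measurable $b$. The non-constant function $\Xi(x,y)=\ell(y)-b(x)$ then satisfies
$$\Xi\circ T_\varphi=\Xi+\alpha .$$
If $\alpha=0$, this contradicts ergodicity. If $\alpha\ne0$, some set $[t\le\Xi<t+|\alpha|]$ is wandering and has positive measure. This is impossible for an invertible ergodic transformation of a non-atomic space. ∎

### Sufficiency

Now assume condition 3. We give no bounds on the $F_k$, and their values need not preserve $G$. The main step is to replace them by bounded maps into $L$.

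**Lemma 4.3.** *There are compactly supported probabilities $\beta_j$ on $L$ with $\|l\beta_j-\beta_j\|\to0$ for all $l\in L$. In particular, $L$ is amenable.*

*Proof.* Let $B\subset P$ be the upper triangular group. It is amenable, and $P/B$ is compact. A weak limit point $\eta$ of the laws of $F_k(x)B$ is invariant under every $w$, hence under $L$.

Choose a Borel section $s:P/B\to P$, and write $ls(z)=s(lz)b(l,z)$ with $b(l,z)\in B$. Take probabilities $\gamma_j$ on $B$ with $\|b\gamma_j-\gamma_j\|\to0$ for all $b\in B$. Then $\lambda_j=\int s(z)\gamma_j\,d\eta(z)$ satisfies
$$\|l\lambda_j-\lambda_j\|\le\int\|b(l,z)\gamma_j-\gamma_j\|\,d\eta(z)\to0 .$$
A Borel section of $L\backslash P$ gives a Borel map $\tau:P\to L$ with $\tau(lF)=l\tau(F)$. Push $\lambda_j$ forward by $\tau$, and condition on a compact set of measure greater than $1-1/j$. ∎

**Lemma 4.4.** *Let $q$ be an absolutely continuous probability on $P$, with right translates $qF$. There is a jointly measurable family of random points $z(F)$, $F\in P$, such that $z(F)$ has law $qF$ and*
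$$\operatorname{Prob}[z(F)\ne z(F')]\le\|qF-qF'\|.$$

*Proof.* Let $A_F\subset P\times\mathbb R_+$ be the region under the density of $qF$. It has measure $1$. Take a Poisson process on $P\times\mathbb R_+\times\mathbb R_+$ with intensity Haar $\times$ Lebesgue $\times$ Lebesgue. Among its points in $A_F\times\mathbb R_+$, take the one with least last coordinate, and let $z(F)$ be its first coordinate.

The choices for $F$ and $F'$ agree unless the first point over $A_F\cup A_{F'}$ lies over $A_F\triangle A_{F'}$. This has probability at most the measure of $A_F\triangle A_{F'}$, which is $\|qF-qF'\|$. ∎

**Lemma 4.5.** *For every $j$ and $\varepsilon>0$ there is a compact $\Phi\subset L$ with the following property. For every $\delta>0$ there is a measurable $a:X\to\Phi$ such that*
$$m[\|a\circ S-wa\|>\delta]<\varepsilon\qquad((S,w)\in\pi_j).$$

*Proof.* By lemma 4.3, choose a probability $\beta$ on $L$, with compact support $\Phi$, such that $\sum_{\pi_j}\|w\beta-\beta\|<\varepsilon/4$.

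Given $\delta$, choose a compact neighbourhood $U$ of the identity in $P$ so small that
$$(1+\|w\|)\operatorname{dist}(b,\Phi)<\delta/2\qquad(b\in\Phi U^{-1},\ (S,w)\in\pi_j).$$
Let $q$ be the law of $ul^{-1}$, where $u$ is uniform on $U$ and $l\sim\beta$ is independent of $u$. Then $q$ is absolutely continuous, and $\|qw-q\|\le\|w\beta-\beta\|$.

Write $F_k\circ S=v_kwF_k$, so that $v_k\to I$ in measure. We have
$$\|qF_k(Sx)-qF_k(x)\|\le\|qv_k(x)-q\|+\|w\beta-\beta\|,$$
and the first term on the right tends to $0$ in $L^1(m)$. By lemma 4.4 and Fubini's theorem, for each large $k$ we can fix an outcome of the random family such that
$$b(x):=F_k(x)\,z(F_k(x))^{-1}\in\Phi U^{-1}\ \text{ a.e.},\qquad\sum_{\pi_j}m[z(F_k\circ S)\ne z(F_k)]<\varepsilon/2 .$$
Where $z(F_k\circ S)=z(F_k)$, we have $b\circ S=v_kwb$. Since $\Phi U^{-1}$ is compact and independent of $k$, it follows for large $k$ that
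$$m[\|b\circ S-wb\|>\delta/2]<\varepsilon .$$
Let $a(x)$ be a measurably chosen point of $\Phi$ nearest to $b(x)$. ∎

*Proof that 3 implies 2.* Fix $j$, $\varepsilon>0$ and a finite $\Lambda\subset G$, and take $\Phi$ from lemma 4.5. The set $\Phi^{-1}\Lambda\subset G$ is compact. So normalised Haar measure $\nu$ on a large box in $G$ is moved by less than $\varepsilon$, in total variation, by translation by each element of this set.

Choose $\delta$ with $\delta|y|<\varepsilon$ on the box, and take $a$ from lemma 4.5. Take $\theta_k$ from lemma 1.2(2) with $\eta=\nu$, and put
$$f_k(x)=a(x)\theta_k(x)\in G .$$
Where $\theta_k\circ S=\theta_k$, we have $f_k\circ S-wf_k=(a\circ S-wa)\theta_k$. Hence $\limsup_kD(f_k\circ S,wf_k)\le2\varepsilon$ on $\pi_j$.

By lemma 1.1, the laws of $f_k$ converge weakly to $\lambda=\int a(x)\nu\,dm(x)$. By the choice of $\nu$, translation by any $g\in\Lambda$ moves $\lambda$ by less than $\varepsilon$ in total variation. A large $k$ gives the required function. This completes the proof of theorem 2. ∎

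*Proof of the corollary.* The semigroup $\operatorname{End}(\mathbb T^d)$ is countable and preserves Haar measure, so theorem 3 gives the first assertion.

In the second assertion, necessity is part of theorem 2. Conversely, suppose that the closed group $L$ generated by $\Gamma$ is amenable. Take $\beta$ on $L$ compactly supported and almost invariant, and then $\nu$ uniform on a large box in $G$. The measure $\int l\nu\,d\beta(l)$ is almost invariant under any given finitely many translations and elements of $\Gamma$. A cluster point of such measures is a mean as in theorem 3. ∎

## §5 Proof of theorem 4

We use the following consequence of [F-H-M] and [C-F-W]. After an invariant null set is removed, there is a Borel set meeting each $H$-orbit in a non-empty countable set. Since $H$ is amenable, the orbit relation on this set is an increasing union of finite Borel equivalence relations.

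Compose a Borel retraction onto this set, along orbits, with a selector for the $n$-th finite relation. We obtain Borel maps $y_n:X\to X$ such that $y_n(x)\in Hx$, and such that for each $S\in H$ and $x$, $y_n(Sx)=y_n(x)$ for all large $n$.

**Lemma 5.1.** *The functions $\varepsilon_n(S)=m[y_n\circ S\ne y_n]$ tend to $0$ uniformly on compact subsets of $H$. The law of each $y_n$ is non-atomic.*

*Proof.* The $\varepsilon_n$ are measurable and tend to $0$ pointwise. They satisfy $\varepsilon_n(S^{-1})=\varepsilon_n(S)$ and $\varepsilon_n(SS')\le\varepsilon_n(S)+\varepsilon_n(S')$. By Egorov's theorem, convergence is uniform on a set $A$ of positive Haar measure. It is therefore uniform on the neighbourhood $AA^{-1}$ of the identity, and on any finite union of its translates.

Each fibre of $y_n$ lies in an orbit. An orbit of positive measure would, by freeness, give $H$ a finite Haar measure. This is impossible because $H$ is not compact. ∎

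*Proof of theorem 4.* Let $K_j\ni T$ be increasing compact sets whose interiors cover $H$, and put $\pi_j=\{(S,w_S):S\in K_j\cap\Sigma\}$. We verify the Rokhlin property. Fix $j$, $\varepsilon>0$ and a finite $\Lambda\subset G$.

Define $a_n:X\to H$ by $x=a_n(x)y_n(x)$. By freeness, $a_n(Sx)=Sa_n(x)$ whenever $y_n(Sx)=y_n(x)$. Choose $n$ with $\varepsilon_n<\varepsilon$ on $K_j$. Then choose a compact $C\subset H$ with $m[a_n\notin C]<\varepsilon$, and $\sigma\in H$ with $C\sigma\subset\Sigma$. Put $a=a_n\sigma$ on $[a_n\in C]$ and $a=T$ elsewhere. Then $a$ takes values in $\Sigma$, and
$$m[a\circ S\ne Sa]<3\varepsilon\qquad(S\in K_j).$$

Since $G$ is amenable, there are probabilities $\nu^{(i)}$ on $G$ with $\|g\nu^{(i)}-\nu^{(i)}\|\to0$ for every $g$. Their images under a fixed surjective endomorphism have the same property. By dominated convergence, for some $\nu=\nu^{(i)}$ the measure
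$$\lambda=\int w_{a(x)}\nu\,dm(x)$$
satisfies $\|g\lambda-\lambda\|<\varepsilon$ for $g\in\Lambda$.

By lemma 5.1 there is a Borel function $\theta_k$ of $y_k$ with law $\nu$. Put
$$f_k(x)=w_{a(x)}(\theta_k(x)).$$
For $S\in K_j\cap\Sigma$, we have $f_k\circ S=w_S\circ f_k$ off a set of measure $3\varepsilon+\varepsilon_k(S)$. By lemma 1.1, the laws of $f_k$ converge weakly to $\lambda$. Taking $k$ large proves the Rokhlin property.

Theorem 1 now gives $\varphi$ and the $Q_S$. In its proof, $S\mapsto h_S$ is a limit, uniformly on each $K_j\cap\Sigma$, of maps $S\mapsto(F\circ S)(w_S\circ F)^{-1}$. These are continuous in measure, and hence so is the limit.

Finally, the Bernoulli action of a countable non-amenable group is strongly ergodic [Ke-Ts]. So the last assertion follows from theorem 2. ∎

## §6 Other Abelian groups

For general Abelian $G$, the Rokhlin property characterises the existence of many realisations.

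**Proposition 6.1.** *Let $G\ne\{0\}$ be Abelian, and let $\pi$ be countable and not strongly ergodic. Then $\pi$ has the Rokhlin property if and only if there is an uncountable set of realisations of $\pi$ whose pairwise differences are ergodic.*

*Proof.* The families $h$ of §2 now form a Polish group.

If $\pi$ has the Rokhlin property, then $\mathcal Z$ is a closed subgroup in which ergodicity is residual. Given countably many members of $\mathcal Z$, a generic member is ergodic and has ergodic difference with each of them. So a maximal set of ergodic members with ergodic differences is uncountable.

Conversely, suppose that an uncountable set of realisations as in the statement exists. Fix $j$, $\varepsilon>0$ and a finite $\Lambda\subset G$. Attach to each realisation a family of solutions of $(*)$. By separability, two of these families are so close that their difference $h$ has $D(h_{S,w},0)<\varepsilon$ on $\pi_j$. The family $h$ solves $(*)$ for an ergodic $\varphi$.

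Let $\lambda_N=\frac1N\sum_{n<N}\operatorname{law}(\varphi_n)$. Apply proposition 3.2 with $\kappa$ supported in the $\varepsilon$-ball about $0$. Then $\|\lambda_N-\bar\nu_N\|_*\le2\varepsilon$, so for some $N$ we have $\|g\lambda_N-\lambda_N\|_*<5\varepsilon$ on $\Lambda$.

Take $\theta_k$ from lemma 1.2(2), with $\eta$ uniform on $\{0,\dots,N-1\}$, and put $f_k(x)=\varphi_{\theta_k(x)}(x)$. Where $\theta_k(Sx)=\theta_k(x)$, (3.1) gives
$$f_k(Sx)-w(f_k(x))=h_{S,w}(T^{\theta_k(x)}x)-h_{S,w}(x).$$
By lemma 1.1, the laws of $f_k$ converge to $\lambda_N$, and $\limsup_kD(f_k\circ S,w\circ f_k)\le2\varepsilon$ on $\pi_j$. This proves the Rokhlin property. ∎

**Example.** Theorem 2 does not extend to $G=\mathbb T$. Take the Bernoulli action of $\mathbb Z\times\Gamma$ with $\Gamma$ countable and non-amenable, and let every $w$ be the identity. Since $T$ is weakly mixing, any irrational constant realises this prescription. But the prescription is strongly ergodic. It also fails the Rokhlin property, since otherwise the functions $\cos2\pi f_k$ would contradict lemma 1.2(1).

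We do not know whether realisability implies the Rokhlin property, for countable prescriptions, whenever $G$ is Abelian and has no non-trivial compact subgroup. Theorem 2 proves this for all compactly generated groups of that kind.
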